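\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\G}{\mathcal G}
\newcommand{\X}{\mathcal X}
\newcommand{\M}{\mathbf M}
\newcommand{\by}{\mathbf y}
\newcommand{\bu}{\mathbf u}
\newcommand{\br}{\mathbf r}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\epsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Large deviations of connected components\\ in random graphs with independent edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
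We study large deviations of the connected components of a sparse random graph whose edges are independent and have arbitrary probabilities. For every irreducible integrable kernel, we obtain necessary and sufficient conditions for the small components, the giant components and the numbers of the excess edges to obey the joint large deviation principle with an explicit action functional determined by the kernel. It follows that convergence in the cut metric implies a large deviation principle, which answers a question of Bollob\'as, Janson and Riordan. For the homogeneous case, we show that Puhalskii's principle for $\G(n,c/n)$ holds with the same action functional, and with the $\ell^1$ topology for the excess edges, if and only if the mean degree tends to $c$ and no set of vertices is asymptotically denser than in $\G(n,c/n)$. The proofs use a change of measure for a random greedy packing process.
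\end{abstract}

\section{Introduction}

A random graph on $n$ vertices with independent edges is specified by its matrix $(p_{uv})$ of edge probabilities. We consider the sparse case, where the expected number of edges is of order $n$. For the homogeneous graph $\G(n,c/n)$, large deviations of the components are well understood. O'Connell (1998) found the large deviation principle (LDP) for the size of the largest component. Puhalskii (2005, Theorem 2.1) proved the joint LDP for the number of components, the sizes of the giant components and the numbers of their excess edges. Biskup, Chayes and Smith (2007) treated the total volume of the large components, Bordenave and Caputo (2015) the local neighbourhoods, and Andreis, K\"onig and Patterson (2021) the small and the giant components together.

Less is known for inhomogeneous graphs. Chayes and Smith (2012) allow finitely many types of vertices. The most general result that we know of is due to Andreis, K\"onig, Langhammer and Patterson (2023). They prove an LDP for the type compositions of the small and the giant components when the $np_{uv}$ are the values of uniformly convergent continuous kernels on a compact type space. They do not consider excess edges.

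The law of large numbers needs much less. Extending the work of Bollob\'as, Borgs, Chayes and Riordan (2010), Bollob\'as, Janson and Riordan (2010) show that it suffices for the matrices $(np_{uv})$ to converge in the cut metric to an irreducible integrable kernel. This covers percolation on sparse quasi-random graphs, where most of the $p_{uv}$ vanish. They also prove exponential tail bounds. After their Theorem 1.4 they ask whether the LDP for the largest component extends to this setting, and they point out that the answer is unclear even for a constant kernel.

We answer this question in the affirmative, and we identify the exact hypothesis, which is weaker than cut convergence. The edge probabilities have to converge weakly to the kernel, and no set of vertices may be denser than the kernel predicts. Sparser sets are allowed. The kernel need not be bounded or continuous. The resulting LDP contains those of Puhalskii (2005) and of Andreis et al.\ (2021, 2023). Its specialisation to a constant kernel characterises the graphs that have the large deviations of $\G(n,c/n)$. Among them are percolation on any regular graph whose second eigenvalue is negligible relative to the degree, and percolation on the balanced complete bipartite graph.

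In our setting the vertices are not even approximately exchangeable, so neither a one-dimensional exploration process nor a multinomial count is available. We regard the partition into components as a weighted tiling of the vertex set and estimate the total weight of the tilings through the likelihood of a random greedy process. The upper estimate is a weighted form of the entropy bound for hypergraph matchings of Luria (2017). The use of a greedy process for the lower estimate follows Cuckler and Kahn (2009) and Kwan, Safavi and Wang (2024). For the giant components we adapt the comparison with a directed graph in Biskup, Chayes and Smith (2007) and combine it with sprinkling, as in Ajtai, Koml\'os and Szemer\'edi (1982). The division of the action functional into microscopic, mesoscopic and macroscopic terms is that of Andreis et al.\ (2021, 2023).

The results are stated and discussed in Section~\ref{sec:results}. Section~\ref{sec:prelim} gathers auxiliary facts, and Section~\ref{sec:basic} gives the estimates for tilings and connected graphs. We prove the LDP in Section~\ref{sec:ldp}. Section~\ref{sec:nec} proves that its hypotheses are necessary and derives the remaining results.

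\section{The model and main results}\label{sec:results}

Let $\X$ be a compact metric space with a Borel probability measure $\mu$. A \emph{kernel} is a symmetric integrable function $\kappa:\X^2\to\R_+$ that is not a.e.\ zero. We put
\[
Tf(x)=\int\kappa(x,x')f(x')\,\mu(dx'),\qquad \ip fg=\int fg\,d\mu,\qquad d=T1,\qquad D=\{d>0\}.
\]
The kernel is \emph{irreducible} if $D$ cannot be split into two sets $A$ and $A'$ of positive measure with $\kappa=0$ a.e.\ on $A\times A'$. Measures on $\X$ that are absolutely continuous with respect to $\mu$ are identified with their densities. We write $|\cdot|$ for total mass as well as for cardinality.

The graph $\G_n$ has vertex set $[n]=\{1,\dots,n\}$ and independent edges. Their probabilities form a symmetric matrix $P=(p_{uv})$ with zero diagonal. Vertex $v$ has a non-random type $x_v\in\X$. The dependence of $P$ and $x_v$ on $n$ is suppressed, and $n$ may run through a subsequence. For $V\subset[n]$ let
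\[
\mu_n^V=\frac1n\sum_{v\in V}\delta_{x_v},\qquad P[V]=\frac1n\sum_{u,v\in V}p_{uv}.
\]
We always assume that $\mu_n^{[n]}\to\mu$ weakly. The two conditions are as follows.
\begin{itemize}
\item[(A)] The measures $n^{-1}\sum_{u,v}p_{uv}\,\delta_{(x_u,x_v)}$ converge weakly to $\kappa\,\mu\otimes\mu$.
\item[(B)] If $\mu_n^{V_n}\to y$ weakly along a subsequence, then $\limsup P[V_n]\le\ip y{Ty}$ along this subsequence.
\end{itemize}

Let $C_1,C_2,\dots$ be the components of $\G_n$ in descending order of size, with ties broken by the least vertex, followed by empty sets. Let $\alpha^n$ be the number of components. Let $R^n_i$ be the number of excess edges of $C_i$, that is, of the edges in addition to a spanning tree. For a set $C$ of $k$ vertices, $x_C\in\X^k$ is the list of its types and $\delta_C$ is the average of the point masses at the $k!$ orderings of this list. We define
\[
\Lambda^n_k=\frac1n\sum_{i:\,|C_i|=k}\delta_{C_i},\qquad Y_i^n=\mu_n^{C_i},\qquad
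\overline U^n_i=\frac{|C_i|}n,\qquad \overline R^n_i=\frac{R^n_i}n .
\]
Then $\Xi^n=(\Lambda^n,Y^n,\overline R^n)$ is a random element of $\mathbb L\times\mathbb Y\times\ell^1_+$. Here $\mathbb L$ consists of the sequences $\lambda=(\lambda_k)$ of symmetric measures on $\X^k$ with $\sum_kk|\lambda_k|\le1$. The space $\mathbb Y$ consists of the sequences $\by=(y_i)$ of measures on $\X$ with $|y_1|\ge|y_2|\ge\dots$ and $\sum_i|y_i|\le1$. Both are compact in the product of the weak topologies. The cone $\ell^1_+$ carries the norm topology. Note that $\sum_k|\lambda_k|$ is continuous on $\mathbb L$ and that $\sum_k|\Lambda^n_k|=\alpha^n/n$.

To define the action functional, let
\[
\tau_k(dx_1\cdots dx_k)=\frac1{k!}\sum_{\mathcal T}\prod_{ab\in\mathcal T}\kappa(x_a,x_b)\prod_{a=1}^ke^{-d(x_a)}\mu(dx_a),
\]
where $\mathcal T$ runs over the trees on $[k]$. The number $k|\tau_k|$ is the probability that the Poisson branching process with kernel $\kappa$ has exactly $k$ individuals, see Bollob\'as, Janson and Riordan (2007). Hence $\sum_kk|\tau_k|\le1$. Let $\bar\lambda$ be the sum over $k$ of $k$ times the first marginal of $\lambda_k$, and let $\omega(s)=\log\bigl(\sinh(s/2)/(s/2)\bigr)$. For $\bar\lambda\le1$, $0\le y\le1$ and $r\in\R_+$ we put
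\begin{align*}
F(\lambda)&=\sum_{k=1}^\infty\int\Bigl(\log\frac{d\lambda_k}{d\tau_k}-1\Bigr)d\lambda_k+\ip{\bar\lambda}{1-d},\\
H(y)&=\int y\log\frac y{Ty}\,d\mu,\qquad
J(y,r)=\sup_{\rho>0}\Bigl(r\log\rho-\int y\,\omega(\rho Ty)\,d\mu\Bigr).
\end{align*}
The usual conventions for relative entropy apply, so that $F(\lambda)=\infty$ unless $\lambda_k\ll\tau_k$ for all $k$. If $\nu=\mu-\bar\lambda-\sum_iy_i$ is a non-negative measure, let
\begin{equation}\label{eq:I}
I_\kappa(\lambda,\by,\br)=\frac{|d|}2+F(\lambda)+H(\nu)+\sum_{i=1}^\infty\bigl(H(y_i)+J(y_i,r_i)\bigr).
\end{equation}
Otherwise let $I_\kappa=\infty$. The series are well defined because $0\le\omega(s)\le s/2$ and
\begin{equation}\label{eq:low}
\int\Bigl(\log\frac{d\lambda_k}{d\tau_k}-1\Bigr)d\lambda_k\ge-|\tau_k|,\quad H(y)\ge-\ip yd,\quad J(y,r)\ge r\log\rho-\frac\rho2\ip y{Ty}.
\end{equation}
All LDPs below are for scale $n$, and action functionals have compact level sets by definition.

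\begin{theorem}\label{th:main}
Let $\kappa$ be an irreducible kernel. The sequence $\Xi^n$ obeys the LDP in $\mathbb L\times\mathbb Y\times\ell^1_+$ with action functional $I_\kappa$ if and only if {\rm(A)} and {\rm(B)} hold.
\end{theorem}

The next two results involve no types. Let $\mathbb S_1$ be the space of non-increasing sequences in $\R_+$ with sum at most $1$, with the product topology. Recall that the matrices $(np_{uv})$ converge in the \emph{cut metric} to a kernel $\kappa$ on $[0,1]$, with Lebesgue measure, if the following holds. There are partitions of $[0,1]$ into sets $\Delta_1,\dots,\Delta_n$ of measure $1/n$ such that the functions $\kappa_n$ equal to $np_{uv}$ on $\Delta_u\times\Delta_v$ satisfy
\[
\|\kappa_n-\kappa\|_\square:=\sup_{A,A'}\Bigl|\int_{A\times A'}(\kappa_n-\kappa)\Bigr|\to0 .
\]

\begin{corollary}\label{co:cut}
Let $(np_{uv})$ converge in the cut metric to an irreducible kernel $\kappa$. Then $(\alpha^n/n,\overline U^n,\overline R^n)$ obeys the LDP in $[0,1]\times\mathbb S_1\times\ell^1_+$ with action functional
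\[
(a,\bu,\br)\mapsto\inf\Bigl\{I_\kappa(\lambda,\by,\br):\ \sum_k|\lambda_k|=a,\ |y_i|=u_i\text{ for all }i\Bigr\}.
\]
In particular, the normalised size of the largest component obeys the LDP with action functional $u\mapsto\inf\{I_\kappa(\lambda,\by,\br):|y_1|=u\}$.
\end{corollary}

The action functional of Puhalskii (2005, Theorem 2.1) for $\G(n,c/n)$ can be written as follows. With $\sigma=(1-2a)\vee\sum_iu_i$ and $b=1-a-\sigma$,
\begin{multline*}
I_c^{\alpha,U,R}(a,\bu,\br)=\sum_{i=1}^\infty\sup_{\rho>0}\Bigl(u_i\log\frac{\rho u_i}{1-e^{-\rho u_i}}-\frac{\rho u_i^2}2+r_i\log\frac\rho c\Bigr)\\
+\frac c2-\sigma\log c+(1-\sigma)\log(1-\sigma)+b\log\frac{2b}{c(1-\sigma)^2}-b
\end{multline*}
if $\sum_iu_i\le1-a$, and $I_c^{\alpha,U,R}=\infty$ otherwise. He proves the LDP for $(\alpha^n/n,\overline U^n,\overline R^n)$ with an Orlicz topology for $\br$, which is weaker than that of $\ell^1$.

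\begin{theorem}\label{th:hom}
Let $c>0$. The sequence $(\alpha^n/n,\overline U^n,\overline R^n)$ obeys the LDP in $[0,1]\times\mathbb S_1\times\ell^1_+$ with action functional $I_c^{\alpha,U,R}$ if and only if
\begin{equation}\label{eq:hom}
\frac1n\sum_{u,v}p_{uv}\to c\qquad\text{and}\qquad\max_{V\subset[n]}\Bigl(P[V]-c\,\frac{|V|^2}{n^2}\Bigr)\to0 .
\end{equation}
\end{theorem}

A few comments are in order. Conditions (A) and (B) are immediate if $p_{uv}=\kappa(x_u,x_v)/n$ for $u\ne v$ and $\kappa$ is continuous. By approximation, they hold whenever there are continuous kernels $\kappa^j\to\kappa$ in $L^1$ with
\begin{equation}\label{eq:suff}
\lim_{j\to\infty}\limsup_{n\to\infty}\max_{V,W\subset[n]}\frac1n\Bigl|\sum_{u\in V,\,v\in W}\Bigl(p_{uv}-\frac{\kappa^j(x_u,x_v)}n\Bigr)\Bigr|=0 .
\end{equation}
This is the case in Theorem 1.1 of Andreis et al.\ (2023), which is recovered from Theorem~\ref{th:main} by discarding $\overline R^n$. It is also the case if $p_{uv}=\kappa^{j(n)}(x_u,x_v)/n$ for $u\neq v$ and $j(n)\to\infty$ slowly enough. So every kernel admits a sequence that satisfies (A) and (B).

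Condition \eqref{eq:hom} is one-sided. Suppose that each edge of a $k_n$-regular graph is retained with probability $c/k_n$, and that the second largest adjacency eigenvalue is at most $\eta_nk_n$ with $\eta_n\downarrow0$. Then $P[V]\le c|V|^2/n^2+c\eta_n$, so Theorem~\ref{th:hom} applies, however slowly $k_n$ grows and whatever the negative eigenvalues are. For instance, it applies to the balanced complete bipartite graph, although the matrices do not then converge to $c$ in the cut metric. In contrast, a facet of the hypercube violates \eqref{eq:hom}. Thus percolation on the hypercube does not obey the LDP of Theorem~\ref{th:hom}, although its giant component obeys the same law of large numbers as that of $\G(n,c/n)$ by Ajtai, Koml\'os and Szemer\'edi (1982).

Irreducibility cannot be relaxed: the sufficiency part of Theorem~\ref{th:main} fails for every reducible kernel, see Remark~\ref{re:red}.

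\section{Technical preliminaries}\label{sec:prelim}

For $f,g\in\R^n$ let $\ip fg_n=n^{-1}\sum_vf_vg_v$ and $\|f\|_n=n^{-1}\sum_v|f_v|$. A continuous function $\phi$ on $\X$ is also regarded as the vector $(\phi(x_v))$. We write $g^n\wto g$ if the $g^n\in\R^n$ are uniformly bounded and $\ip{g^n}\phi_n\to\ip g\phi$ for all continuous $\phi$. Every uniformly bounded sequence has a subsequence that converges in this sense, and $\ind_{V_n}\wto y$ means that $\mu_n^{V_n}\to y$.

By Skorohod's representation theorem, there are uniformly distributed vertices $v_n\in[n]$ and a $\mu$-distributed point $x$ on one probability space such that $x_{v_n}\to x$ a.s. We write $f^n\to f$ if $\EE|f^n_{v_n}-f(x)|\to0$. Such a sequence is uniformly integrable, and approximating $f$ by continuous functions shows that
\begin{equation}\label{eq:pair}
f^n\to f\ \text{ and }\ g^n\wto g\quad\text{imply}\quad\ip{f^n}{g^n}_n\to\ip fg .
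\end{equation}
By a diagonal argument, every measurable $f:\X\to[0,1]$ is the limit of some $f^n\in[0,1]^n$.

\begin{lemma}\label{le:basic}
Let {\rm(A)} and {\rm(B)} hold.
\begin{enumerate}
\item If $f^n\to f$ and the $f^n$ are uniformly bounded, then $Pf^n\to Tf$. For $f^n=1$, one can replace {\rm(A)} with the condition $\ip1{P1}_n\to|d|$.
\item We have $\lim_{\gamma\to0}\limsup_n\max\sum_CP[C]=0$, where the maximum is over the partitions of $[n]$ into sets $C$ of size at most $\gamma n$.
\item We have $\sum_{u,v}p_{uv}^2=o(n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $P[V]\le\ip1{P1}_n=O(1)$, condition (B) implies that
\begin{equation}\label{eq:rand}
\limsup\EE P[V_n]\le\ip f{Tf}
\end{equation}
for random sets $V_n$ with $\mu_n^{V_n}\to f$ in probability. Including the vertices independently, we deduce that $\limsup\ip{f^n}{Pf^n}_n\le\ip f{Tf}$ if $f^n\in[0,1]^n$ and $f^n\wto f$.

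Apply this to $f^n=\phi+\eps g^n$, where $\phi$ is continuous with values in $[1/4,3/4]$, $|\eps|\le1/4$, $g^n\in[-1,1]^n$ and $g^n\wto g$. By (A) the terms of order zero in $\eps$ cancel in the limit, and the terms of order two are $O(\eps^2)$. Letting $\eps\to0$ from both sides gives $\ip{g^n}{P\phi}_n\to\ip g{T\phi}$. For continuous $\psi$, take $g^n=\operatorname{sign}(P\phi-\psi)$ and pass to subsequences. This gives $\limsup\|P\phi-\psi\|_n\le\|T\phi-\psi\|_{L^1}$, whence $P\phi\to T\phi$. For constant $\phi$ we have used only the total mass in (A). By linearity, $P\phi\to T\phi$ for all continuous $\phi$. Part 1 follows because $\|P(f^n-\phi)\|_n\le\ip{P1}{|f^n-\phi|}_n\to\ip d{|f-\phi|}$, which is small for suitable $\phi$.

For part 2, take any partitions whose largest parts have size $o(n)$. Let $V_n$ contain each part independently with probability $1/2$. Then $\mu_n^{V_n}\to\mu/2$ in probability and $4\EE P[V_n]=\ip1{P1}_n+\sum_CP[C]$. By \eqref{eq:rand}, $\sum_CP[C]\to0$, which proves part 2.

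By part 2, a maximal matching among the pairs with $p_{uv}>\eps$ has $o(n)$ vertices. These vertices meet all such pairs. As $P1$ is uniformly integrable, the sum of $p_{uv}$ over such pairs is $o(n)$. Since $\eps$ is arbitrary, part 3 follows.
\end{proof}

By part 3 there are $\eps_n\to0$ such that only $o(n)$ pairs have $p_{uv}>\eps_n$. We call these pairs \emph{heavy} and denote the set of their endpoints by $B_n$. Let $\G_n'$ be $\G_n$ with the heavy edges deleted. Put $q_{uv}=0$ for heavy pairs and $q_{uv}=p_{uv}/(1-p_{uv})$ for the others, and let
\[
Q=(q_{uv}),\qquad d^n=Q1,\qquad\delta_n=\max q_{uv}.
\]
Then $\delta_n\to0$ and $\sum|q_{uv}-p_{uv}|=o(n)$. So (A), (B) and part 1 of Lemma~\ref{le:basic} hold for $Q$, with $Q[V]$ defined like $P[V]$. The \emph{weight} of a graph $G$ is $q(G)=\prod_{e\in G}q_e$. Uniformly in $G$,
\begin{equation}\label{eq:prob}
\PP(\G_n'=G)=q(G)\prod_e(1+q_e)^{-1}=q(G)\,e^{-n|d|/2+o(n)}.
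\end{equation}
Conditions (A) and (B) are assumed from here until the end of Section~\ref{sec:ldp}.

\begin{lemma}\label{le:excess}
Let $X^n_\gamma$ be the total number of excess edges in the components of $\G_n$ of size at most $\gamma n$. For every $\eps>0$,
\[
\lim_{\gamma\to0}\limsup_{n\to\infty}\frac1n\log\PP(X^n_\gamma>\eps n)=-\infty .
\]
The sequence $\Xi^n$ is exponentially tight.
\end{lemma}

\begin{proof}
Go through the pairs in a fixed order, and examine a pair only if its ends are not joined by a path of the edges found so far. This reveals a spanning forest. The unexamined pairs lie inside the components and are still present independently with their original probabilities. Those that are present are the excess edges. Hence $n^{-1}\log\EE\exp(sX^n_\gamma)$ is at most $e^s$ times the maximum in part 2 of Lemma~\ref{le:basic}. Markov's inequality with large $s$ gives the first claim.

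Next, $\sum_{i>m}R^n_i\le X^n_{1/m}$, and $\sum_iR^n_i$ is at most the number $N^n$ of edges, for which $\log\EE\exp N^n=O(n)$. Bounded subsets of $\ell^1$ with uniformly small tails are relatively compact, so the second claim follows.
\end{proof}

The next lemma is a standard sampling argument.

\begin{lemma}\label{le:net}
There are families $\mathcal W_n$ of $e^{o(n)}$ subsets of $[n]$ such that
\[
\max_{V\subset[n]}\min_{W\in\mathcal W_n}\|Q\ind_V-Q\ind_W\|_n\to0 .
\]
\end{lemma}

\begin{proof}
Let $\eta=\sqrt{\delta_n}$, and let $V'$ contain each vertex of $V$ independently with probability $\eta$. The variance of $(Q\ind_{V'})_v/\eta$ is at most $\eta d^n_v$. By the Cauchy--Schwarz and Markov inequalities, some $V'$ has $|V'|\le3\eta n$ and $\|Q\ind_V-Q\ind_{V'}/\eta\|_n\le3(\eta\|d^n\|_n)^{1/2}$. Only $e^{o(n)}$ sets $V'$ arise in this way. For each of them, put into $\mathcal W_n$ one of the sets $V$ from which it arises.
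\end{proof}

Let $t(C)$ be the total weight of the trees with vertex set $C$, so that $t(C)=1$ for singletons. Let $\bar t(C)=t(C)\prod_{v\in C}e^{-d^n_v}$.

\begin{lemma}\label{le:tree}
Let $h$ be continuous and symmetric on $\X^k$. The vectors with entries $\sum_{C\ni v,\,|C|=k}h(x_C)\bar t(C)$ are uniformly bounded and converge to $k$ times the first marginal of $h\tau_k$. In particular, $n^{-1}\sum_{|C|=k}h(x_C)\bar t(C)\to\int h\,d\tau_k$. Also,
\[
\max_{u\ne v}\sum_{C\ni u,v,\ |C|=k}\bar t(C)=O(\delta_n).
\]
\end{lemma}

\begin{proof}
Fix a tree $\mathcal T$ on $[k]$, rooted at $1$, and continuous functions $\phi_1,\dots,\phi_k$. Starting from the leaves, define vectors $m_a=\phi_ae^{-d^n}\prod_bQm_b$, where $b$ runs over the children of $a$. They are uniformly bounded because $s^je^{-s}$ is bounded on $\R_+$. By Lemma~\ref{le:basic} and induction, they converge to the functions defined by the same recursion with $T$ and $d$. The $v$th entry of $m_1$ is the sum of
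\[
\prod_{ab\in\mathcal T}q_{\sigma(a)\sigma(b)}\prod_a\phi_a(x_{\sigma(a)})e^{-d^n_{\sigma(a)}}
\]
over all maps $\sigma:[k]\to[n]$ with $\sigma(1)=v$.

Suppose that we prescribe $\sigma(b)$ for some $b\ne1$, or require that $\sigma(b)=\sigma(a)$ for some $a$ outside the subtree rooted at $b$. Summing over this subtree first, we replace the factor $Qm_b$ by a factor $O(\delta_n)$. This proves the last assertion and shows that the non-injective maps contribute $O(\delta_n)$. It remains to approximate $h$ uniformly by linear combinations of products, to sum over $\mathcal T$, and to divide by $(k-1)!$.
\end{proof}

We turn to the action functional. For $\rho>0$ let
\[
r(y,\rho)=\int y\,\rho Ty\;\omega'(\rho Ty)\,d\mu ,
\]
and for measurable $A\subset\X$ let $g_A(x)=\ind_A(x)\int_A(\kappa(x,x')\wedge1)\,\mu(dx')$.

\begin{lemma}\label{le:HJ}
\begin{enumerate}
\item The functional $H$ is positively homogeneous and subadditive.
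\item We have $J(y,0)=0$. If $y\ne0$ and $H(y)<\infty$, then $r(y,\cdot)$ is an increasing bijection of $(0,\infty)$, and the supremum that defines $J(y,r(y,\rho))$ is attained at $\rho$.
\item If $g_A\le y\le1\wedge Ng_A$ for some $N$, then $H(y)<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part 1 is the log-sum inequality. For part 2, note that $0\le\omega'\le1/2$, that $s\omega'(s)=(s/2)\coth(s/2)-1$ increases from $0$ to $\infty$, and that $Ty>0$ a.e.\ on $\{y>0\}$.

For part 3, let $\tilde T$ have kernel $\tilde\kappa=(\kappa\wedge1)\ind_{A\times A}$, and let $g=g_A=\tilde T1$. By Jensen's inequality for the probability density $\tilde\kappa(x,\cdot)/g(x)$, we have $g\log\tilde Tg\ge g\log g+\tilde T\log g$. By symmetry, $\int g\log\tilde Tg\,d\mu\ge2\int g\log g\,d\mu\ge-2/e$. As $\tilde Tg\le1\wedge Ty$, we get $H(y)\le-N\int g\log\tilde Tg\,d\mu\le2N/e$.
\end{proof}

A point $\xi=(\lambda,\by,\br)$ with $I_\kappa(\xi)<\infty$ and $\nu=0$ is called \emph{simple} if there are $K,m,M$ and $\eps>0$ such that:
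\begin{itemize}
\item $\lambda_1\ge\eps\mu$, $\lambda_k\le M\tau_k$ for $2\le k\le K$, and $\lambda_k=0$ for $k>K$;
\item $|y_1|>\dots>|y_m|$, and $y_i=0$ and $r_i=0$ for $i>m$;
\item $r_i>0$ and $y_i>0$ a.e.\ on $D$ for $i\le m$.
\end{itemize}

\begin{lemma}\label{le:simple}
If $I_\kappa(\xi)<\infty$, there are simple points $\xi_j\to\xi$ with $\limsup I_\kappa(\xi_j)\le I_\kappa(\xi)$.
\end{lemma}

\begin{proof}
We make three successive approximations. Note that $r_i=0$ whenever $y_i=0$.

First, if $\nu\ne0$, insert $N$ copies of the pair $(\nu/N,0)$ into the sequence $(y_i,r_i)$ according to their size. The new point has $\nu=0$ and the same action by Lemma~\ref{le:HJ}. It tends to $\xi$ as $N\to\infty$.

Secondly, keep only the terms with $k\le K$ and $i\le m$. Replace $\lambda_k$ by $\lambda_k\wedge M\tau_k$ for $k\ge2$, and add all the removed mass to $\lambda_1$. The contribution of $\lambda_1=z\mu$ to $F$ is $\int z\log z\,d\mu$, which is continuous in $z\in L^1$ for $0\le z\le1$. By \eqref{eq:low} and dominated convergence, the action converges as $M\to\infty$ and then $K,m\to\infty$. We may now assume that $y_1,\dots,y_m$ are non-zero. We may also assume that $r_i=r(y_i,\rho_i)$ with $\rho_i>0$, because $r(y,\rho)\to0$ as $\rho\to0$ and $J(y,r(y,\rho))\le0=J(y,0)$ for $\rho\le1$.

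Thirdly, multiply $\lambda_k$ by $1-\eps$ for $k\ge2$. For $i\le m$, replace $y_i$ by $y_i'=(1-\eps)y_i+\eps2^{-i-1}g_\X$ and $r_i$ by $r_i'=r(y_i',\rho_i)$. Give the remaining mass, which is at least $\eps\mu/2$, to $\lambda_1$. The new point is simple. As $\eps\to0$, the value of $F$ converges, $r_i'\to r_i$ and $J(y_i',r_i')\to J(y_i,r_i)$ by dominated convergence. Finally, $\limsup H(y_i')\le H(y_i)$ by parts 1 and 3 of Lemma~\ref{le:HJ}.
\end{proof}

\section{Large deviation asymptotics for tilings and connected graphs}\label{sec:basic}

Consider a finite family of non-empty subsets of $[n]$, called \emph{tiles}, each of size at most $K$. A set may occur in the family several times with different labels. The tiles have weights $w(C)\ge0$. A \emph{tiling} $\M$ is a collection of tiles that partitions $[n]$. Put
\[
Z=\sum_{\M}\prod_{C\in\M}w(C),\qquad |w|=\sum_Cw(C),\qquad\delta=\max_{u\ne v}\sum_{C\ni u,v}w(C).
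\]
The \emph{load} of a vertex $v$ is $\sum_{C\ni v}w(C)$.

\begin{lemma}\label{le:tile}
Let $K$ be fixed and let $\delta\to0$ as $n\to\infty$.
\begin{enumerate}
\item We have $\log Z\le|w|-n+o(n)$, where the error term depends only on $n$, $K$ and $\delta$.
\item Suppose that all loads equal $1$ and that every vertex has a one-point tile of weight at least $w_0$, where $w_0>0$ is fixed. Then $\log Z=|w|-n+o(n)$. Moreover, let $\M$ be drawn with probability $Z^{-1}\prod_{C\in\M}w(C)$. Then, for $\eta\in(0,1]$ and uniformly in functions $\phi$ with $|\phi|\le1$,
\begin{equation}\label{eq:conc}
\PP\Bigl(\Bigl|\sum_{C\in\M}\phi(C)-\sum_Cw(C)\phi(C)\Bigr|>\eta n\Bigr)\le e^{-\eta^2n/4+o(n)}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\eps\in(0,1)$ and put $\theta_t=(1-t)\vee\eps$. Consider the following Markov process on $[0,1]$. Its state $U_t$ is the set of uncovered vertices, and $U_0=[n]$. Each tile $C\subset U_t$ is placed at rate $w(C)\theta_t^{-|C|}$, whereupon its vertices are covered. The density of the outcome in which exactly the tiles of a collection $\M$ are placed, at times $t_C$, equals
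\begin{equation}\label{eq:dens}
\prod_{C\in\M}w(C)\theta_{t_C}^{-|C|}\;\exp\Bigl(-\int_0^1\sum_{C\subset U_t}w(C)\theta_t^{-|C|}\,dt\Bigr).
\end{equation}

Fix a tiling $\M$ and let the $t_C$ be independent and uniform on $[0,1]$. The mean of $-\sum_{C\in\M}|C|\log\theta_{t_C}$ is $(1-\eps)n$. If a tile $C$ meets each member of $\M$ in at most one vertex, then $C\subset U_t$ with probability $(1-t)^{|C|}\le\theta_t^{|C|}$. The other tiles have total weight at most $Kn\delta$. By Jensen's inequality, the integral of \eqref{eq:dens} over the times is at least
\[
\prod_{C\in\M}w(C)\;\exp\bigl((1-\eps)n-|w|-Kn\delta\eps^{-K}\bigr).
\]
The sum of these integrals over the tilings is at most $1$. As $\eps$ is arbitrary, part 1 follows.

For part 2, we run the process until $t_*=1-\eps$ and put $\varphi_t(A)=(1-t)^{-|A|}\PP(A\subset U_t)$. We claim that, for every $j$,
\begin{equation}\label{eq:chaos}
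\Gamma_j(t):=\limsup_{n\to\infty}\ \sup_{s\le t}\ \max_{|A|\le j}|\varphi_s(A)-1|=0,\qquad t\le t_*.
\end{equation}
The forward equation reads
\[
\dot\varphi_t(A)=\frac{|A|}{1-t}\,\varphi_t(A)-\sum_{C:\,C\cap A\ne\emptyset}\frac{w(C)}{(1-t)^{|A\cap C|}}\,\varphi_t(A\cup C).
\]
We have $\sum_Cw(C)|A\cap C|=|A|$ and $\varphi_t(A)\le\eps^{-|A|}$. The tiles with $|A\cap C|\ge2$ have total weight at most $|A|^2\delta$. Hence, for bounded $|A|$,
\[
\dot\varphi_t(A)=\frac1{1-t}\sum_{C:\,|C\cap A|=1}w(C)\bigl(\varphi_t(A)-\varphi_t(A\cup C)\bigr)+O(\delta).
\]
Suppose that $\Gamma_j(t_0)=0$ for all $j$, as is the case for $t_0=0$. Then $\Gamma_j(t)\le(2j/\eps)\int_{t_0}^t\Gamma_{j+K}(s)\,ds$. We iterate this $l$ times, as in Lanford (1975), and use $\Gamma_j\le\eps^{-j}$ to obtain
\[
\Gamma_j(t)\le\eps^{-j}\binom{j+l-1}l\bigl(2K\eps^{-K-1}(t-t_0)\bigr)^l .
\]
This tends to $0$ as $l\to\infty$ if $t-t_0<\eps^{K+1}/(2K)$. Finitely many such steps prove \eqref{eq:chaos}.

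Write $Z$ as the sum over the tilings of the integral of $\prod w(C)$ over the times $t_C\in[0,1]$. Keep only the terms in which all tiles with $t_C>t_*$ are one-point tiles of weight at least $w_0$. Comparison with the density of the process on $[0,t_*]$ gives
\[
Z\ge\EE\Bigl[\,\prod_{C\text{ placed by }t_*}(1-t_C)^{|C|}\;\exp\Bigl(\int_0^{t_*}\sum_{C\subset U_t}\frac{w(C)}{(1-t)^{|C|}}\,dt\Bigr)(\eps w_0)^{|U_{t_*}|}\Bigr].
\]
Tile $C$ is placed at mean rate $w(C)\varphi_t(C)$, and $\sum_C|C|w(C)=n$. So Jensen's inequality and \eqref{eq:chaos} yield
\[
\log Z\ge n\int_0^{t_*}\log(1-t)\,dt+t_*|w|+\eps n\log(\eps w_0)+o(n).
\]
Since $|w|\le n$, letting $\eps\to0$ gives $\log Z\ge|w|-n+o(n)$.

Finally, apply part 1 to the weights $we^{s\phi}$ with $|s|\le1$. This gives
\[
\log\EE\exp\Bigl(s\sum_{C\in\M}\phi(C)\Bigr)\le s\sum_Cw(C)\phi(C)+s^2n+o(n),
\]
and \eqref{eq:conc} follows on taking $s=\pm\eta/2$.
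\end{proof}

Let $Z_\rho(V,\ell)$ be the sum of $\rho^{|G|}q(G)$ over the graphs $G$ on $V$ with at most $\ell$ components. Here $|G|$ is the number of edges.

\begin{lemma}\label{le:conn}
\begin{enumerate}
\item For $\rho>0$ and $\eps\in(0,1]$,
\[
Z_\rho(V,\ell)\le\eps^{-\ell}e^{n\rho Q[V]/2}\prod_{v\in V}\bigl(\eps+1-e^{-\rho(Q\ind_V)_v}\bigr).
\]
\item Let $\kappa$ be irreducible, $H(y)<\infty$, $y>0$ a.e.\ on $D$, and $r>0$. Suppose that $\ind_{V_n}\wto y$ and $Q\ind_{V_n}\to Ty$. Let $\mathcal A_\gamma(V_n)$ be the set of graphs on $V_n$ that have a component of size at least $|V_n|-\gamma n$ and whose number of edges is within $\gamma n$ of $n(|y|+r)$. Then, for every $\gamma>0$,
\[
\liminf_{n\to\infty}\frac1n\log\sum_{G\in\mathcal A_\gamma(V_n)}q(G)\ge\int y\log Ty\,d\mu-J(y,r).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\PP_\rho$ make the pairs $e\subset V$ edges independently with probabilities $\rho q_e/(1+\rho q_e)$. Then
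\[
Z_\rho(V,\ell)=\prod_{e\subset V}(1+\rho q_e)\;\PP_\rho(\text{at most $\ell$ components}).
\]
Consider also the directed graph on $V$ in which both arcs corresponding to $e$ are present with that probability, all arcs being independent. For $B\subset V$, the probability that every vertex has a path to $B$ is the same in the two models. Indeed, an exploration from $B$ examines each pair at most once, and in one direction only; cf.\ Biskup, Chayes and Smith (2007, Section 3). In the directed model the event requires an arc out of every $v\notin B$. These requirements are independent and have probabilities $a_v\le1-e^{-\rho(Q\ind_V)_v}$. Part 1 follows since $\sum_{|B|\le\ell}\prod_{v\notin B}a_v\le\eps^{-\ell}\prod_v(\eps+a_v)$.

We prove part 2 in three steps. Write $V=V_n$, choose $\rho$ with $r=r(y,\rho)$, and let
\[
\Phi(\rho)=\int y\log(1-e^{-\rho Ty})\,d\mu+\frac\rho2\ip y{Ty}=\int y\bigl(\log(\rho Ty)+\omega(\rho Ty)\bigr)d\mu .
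\]

\emph{Few components.} Let $B=\{v\in V:(Q\ind_V)_v<\eps\}$. Then $\limsup|B|/n\le\int_{\{Ty\le\eps\}}y\,d\mu$, which tends to $0$ with $\eps$. In the directed model, condition on every $v\in V\setminus B$ having an outgoing arc. Since $a_v\ge1-\exp\bigl(-\rho(Q\ind_V)_v/(1+\rho\delta_n)\bigr)$, this event has probability at least $\exp\bigl(n\int y\log(1-e^{-\rho Ty})\,d\mu+o(n)\bigr)$.

Let each such $v$ select one of its outgoing arcs at random. The selections are independent, and any given arc is selected with probability $O(\delta_n)$. So the expected number of vertices on selected cycles of length at most $L$ is $O(nL\delta_n)$. There are at most $n/L$ longer cycles. Taking $L=\delta_n^{-1/2}$, we see that with conditional probability at least $1/2$ there are $o(n)$ cycles. In that case every vertex has a path to a set of size at most $\ell=|B|+o(n)$. A union bound over this set and a return to the undirected model give
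\[
\PP_\rho(\text{at most $\ell$ components})\ \sum_{j\le\ell}\binom nj\ge\exp\Bigl(n\int y\log(1-e^{-\rho Ty})\,d\mu+o(n)\Bigr).
\]
By \eqref{eq:pair}, $Q[V]\to\ip y{Ty}$. Letting $\eps\to0$ slowly with $n$, we obtain $\ell_n=o(n)$ such that $\log Z_\rho(V,\ell_n)\ge n\Phi(\rho)+o(n)$.

\emph{The number of edges.} By part 1, $\log Z_{\rho'}(V,\ell_n)\le n\Phi(\rho')+o(n)$ for every $\rho'>0$. The function $\Phi$ is differentiable and $\rho\Phi'(\rho)=|y|+r$. By Chernoff's bound, all but a vanishing fraction of $Z_\rho(V,\ell_n)$ comes from graphs with $n(|y|+r)+o(n)$ edges. These graphs form a set $\mathcal A$ with
\[
\frac1n\log\sum_{G\in\mathcal A}q(G)\ge\Phi(\rho)-(|y|+r)\log\rho+o(1)=\int y\log Ty\,d\mu-J(y,r)+o(1).
\]

\emph{Joining the components.} We may assume that $\gamma<|y|/4$. We claim that there is $b>0$ such that, for large $n$,
\begin{equation}\label{eq:cut}
\ip{\ind_U}{Q\ind_{V\setminus U}}_n\ge b\quad\text{whenever }U\subset V\text{ and }\gamma n\le|U|\le|V|-\gamma n .
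\end{equation}
The left-hand side equals $\ip{\ind_U}{Q\ind_V}_n-Q[U]$. If the claim fails, then (B) and \eqref{eq:pair} yield a limit $f$ of the $\ind_U$ with $0\le f\le y$, $f\ne0$, $f\ne y$ and $\ip f{T(y-f)}=0$. The sets $A=\{f>0\}$ and $A'=\{f<y\}$ have positive measure and union $D$, and $\kappa=0$ a.e.\ on $A\times A'$. Irreducibility forces $A=D$. Then $d=0$ a.e.\ on $A'$, which is a contradiction.

Start from $G\in\mathcal A$. As long as all components have fewer than $|V|-\gamma n$ vertices, add an edge $e$ between two different components, chosen with probability proportional to $q_e$. At each step some union $U$ of components has size as in \eqref{eq:cut}, so $e$ is chosen with probability at most $q_e/(bn)$. After $j\le\ell_n$ steps we reach a graph $G'\in\mathcal A_\gamma(V)$. Thus $q(G)$ is at most the sum of $q(G')(bn)^{-j}$ over the possible runs. For some constant $c'$, each $G'$ has at most $c'n$ edges, so it is reached by at most $(c'n)^j$ runs of length $j$, counting all starting graphs. Therefore
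\[
\sum_{G\in\mathcal A}q(G)\le\sum_{j\le\ell_n}(c'/b)^j\sum_{G'\in\mathcal A_\gamma(V)}q(G'),
\]
and the first factor on the right is $e^{o(n)}$.
\end{proof}

\section{Large deviations for connected components}\label{sec:ldp}

In this section we prove that (A) and (B) are sufficient in Theorem~\ref{th:main}. By Lemma~\ref{le:excess} and Dembo and Zeitouni (1998, Theorem 4.1.11 and Lemma 1.2.18), it is enough to prove matching bounds for small neighbourhoods of each point $\xi=(\lambda,\by,\br)$. The error terms below are uniform over the graphs or tilings under consideration, since the estimates hold along every sequence of them.

\begin{proof}[Proof of the upper bound]
Let $O_n$ be balls centred at $\xi$ whose radii tend to $0$. We have to show that
\[
\Theta:=\limsup_{n\to\infty}\frac1n\log\PP(\Xi^n\in O_n)\le-I_\kappa(\xi).
\]
If $\nu$ is not a non-negative measure, the event is empty for large $n$. If $y_i=0$ and $r_i>0$ for some $i$, then $\Theta=-\infty$ by Lemma~\ref{le:excess}. We exclude these cases.

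Fix $K$ and $m$ such that $y_1,\dots,y_m$ are non-zero. Let $\lambda^K=(\lambda_1,\dots,\lambda_K,0,\dots)$, $y_0=1-\bar\lambda^K-\sum_{i=1}^my_i$ and $r_0=\sum_{i>m}r_i$. On the event $\{\Xi^n\in O_n\}$ we divide the vertices as follows:
\begin{itemize}
\item $V_i=C_i$ for $1\le i\le m$;
\item $\M$ is the collection of components of size at most $K$ that do not meet $B_n$;
\item $V_0$ consists of the remaining vertices.
\end{itemize}
Then
\begin{equation}\label{eq:adm}
\frac1n\sum_{C\in\M,\,|C|=k}\delta_C\to\lambda_k\quad(k\le K),\qquad\ind_{V_i}\wto y_i\quad(0\le i\le m).
\end{equation}
For $i\ge1$, the graph $\G_n'$ has $o(n)$ components and $n(|y_i|+r_i)+o(n)$ edges on $V_i$. On $V_0$ it has at most $n/K+o(n)$ components and at most $n(|y_0|+r_0)+o(n)$ edges. It is connected on each $C\in\M$, and the connected graphs on $C$ have total weight at most $t(C)\exp(|C|^2\delta_n)$.

Choose $\rho_i>0$ and $\eps_i\in(0,1]$ for $0\le i\le m$, with $\rho_0\le1$, and put $\psi_i(s)=\eps_i+1-e^{-\rho_is}$. By \eqref{eq:prob}, part 1 of Lemma~\ref{le:conn} and (B),
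\begin{equation}\label{eq:up1}
\Theta\le-\frac{|d|}2-\frac{\log\eps_0}K+\sum_{i=0}^m\Bigl(\frac{\rho_i}2\ip{y_i}{Ty_i}-(|y_i|+r_i)\log\rho_i\Bigr)+\limsup_{n\to\infty}\frac1n\log\Sigma_n .
\end{equation}
Here $\Sigma_n$ is the sum of
\[
\prod_{C\in\M}t(C)\ \prod_{i=0}^m\prod_{v\in V_i}\psi_i\bigl((Q\ind_{V_i})_v\bigr)
\]
over the divisions $(\M,V_0,\dots,V_m)$ that can occur.

The function $\log\psi_i$ is Lipschitz. By Lemma~\ref{le:net}, we can replace $Q\ind_{V_i}$ with $Q\ind_{W_i}$, where $W_i\in\mathcal W_n$, at the cost of a factor $e^{o(n)}$. There are $e^{o(n)}$ choices of $(W_0,\dots,W_m)$, so it suffices to bound the contribution of one choice that occurs. A division is a tiling by sets $C$ of size at most $K$ and by labelled one-point tiles $(v,i)$, which signify that $v\in V_i$. Take continuous symmetric functions $f_k$ on $\X^k$ and continuous functions $g_i$ on $\X$, and give the tiles the weights
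\[
w(C)=e^{f_{|C|}(x_C)}\,\bar t(C),\qquad w(v,i)=e^{g_i(x_v)}\,\psi_i\bigl((Q\ind_{W_i})_v\bigr).
\]
By \eqref{eq:adm} and \eqref{eq:pair}, each term of the sum equals the product of the weights of its tiles times
\[
\exp\Bigl(n\Bigl(\ip{\bar\lambda^K}d-\sum_{k\le K}\int f_k\,d\lambda_k-\sum_{i=0}^m\ip{g_i}{y_i}\Bigr)+o(n)\Bigr).
\]

We now estimate $|w|$. By Lemma~\ref{le:tree}, the sets $C$ contribute $n\sum_{k\le K}\int e^{f_k}d\tau_k+o(n)$, and $\delta\to0$. For the labelled tiles, note that for every continuous $\phi$,
\[
\ip\phi{Q\ind_{W_i}}_n=\ip{Q\phi}{\ind_{V_i}}_n+o(1)\to\ip\phi{Ty_i}.
\]
By concavity, $\psi_i(s)\le\psi_i(\sigma)+\psi_i'(\sigma)(s-\sigma)$. We use this with $\sigma=\sigma(x_v)$ for a continuous function $\sigma\ge0$, and then let $\sigma\to Ty_i$ in $L^1$. It follows that $\sum_vw(v,i)\le n\ip{e^{g_i}}{\psi_i(Ty_i)}+o(n)$.

Apply part 1 of Lemma~\ref{le:tile} and optimise over $f_k$ and $g_i$. We use the variational formula
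\[
\sup_{f\text{ continuous}}\Bigl(\int f\,d\lambda-\int e^f\,d\tau\Bigr)=\int\Bigl(\log\frac{d\lambda}{d\tau}-1\Bigr)d\lambda ,
\]
in which symmetric $f$ suffice when the measures are symmetric. Since $|\bar\lambda^K|+\sum_{i=0}^m|y_i|=1$, the result is
\[
\limsup_{n\to\infty}\frac1n\log\Sigma_n\le-F(\lambda^K)-\sum_{i=0}^m\int y_i\log\frac{y_i}{\psi_i(Ty_i)}\,d\mu .
\]
Together with \eqref{eq:up1}, this gives
\begin{equation}\label{eq:up2}
-\Theta\ge\frac{|d|}2+F(\lambda^K)+\frac{\log\eps_0}K+\sum_{i=0}^m\bigl(H_{\eps_i,\rho_i}(y_i)+r_i\log\rho_i\bigr),
\end{equation}
where
\[
H_{\eps,\rho}(y)=\int y\log\frac{\rho y}{\eps+1-e^{-\rho Ty}}\,d\mu-\frac\rho2\ip y{Ty}.
\]
The functional $H_{\eps,\rho}$ is continuous in $L^1$ on $\{0\le y\le1\}$. As $\eps\downarrow0$, it increases to $H(y)-\int y\,\omega(\rho Ty)\,d\mu$.

For $i\ge1$ let $\eps_i\to0$ and take the supremum over $\rho_i$. This turns the $i$th summand in \eqref{eq:up2} into $H(y_i)+J(y_i,r_i)$. Next let $K\to\infty$, and let $m$ increase to the number of non-zero $y_i$. Then $y_0\to\nu$ in $L^1$, $r_0\to0$ and $F(\lambda^K)\to F(\lambda)$. Finally let $\eps_0\to0$ and $\rho_0\to0$. The right-hand side of \eqref{eq:up2} becomes $I_\kappa(\xi)$.
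\end{proof}

\begin{proof}[Proof of the lower bound]
By Lemma~\ref{le:simple}, it suffices to prove that
\begin{equation}\label{eq:lb}
\liminf_{n\to\infty}\frac1n\log\PP(\Xi^n\in O)\ge-I_\kappa(\xi)
\end{equation}
for a simple point $\xi$ and an open set $O\ni\xi$. Write $\lambda_1=z\mu$, and $\lambda_k=h_k\tau_k$ for $2\le k\le K$. Thus $z\ge\eps$ and $h_k\le M$.

\emph{The weights.} Choose $y_i^n\in[0,1]^n$ with $y_i^n\to y_i$, and let $w(v,i)=(y^n_i)_v$ for $1\le i\le m$. For $2\le|C|=k\le K$ let $w(C)=h^n_k(x_C)\bar t(C)$. Here the $h_k^n$ are continuous symmetric functions with values in $[0,M]$ that converge to $h_k$ in $L^1(\tau_k)$. By Lemma~\ref{le:tree} and a diagonal argument, we can let them converge so slowly that the loads due to the sets $C$ tend to $\bar\lambda-z$, and that for $\eta=1,1/2,1/3,\dots$
\begin{equation}\label{eq:slow}
\frac1n\sum_{|C|=k}w(C)\delta_C\to\lambda_k,\qquad\frac1n\sum_{|C|=k}w(C)\log\bigl(h^n_k(x_C)+\eta\bigr)\to\int\log(h_k+\eta)\,d\lambda_k .
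\end{equation}
The total loads are bounded and tend to $1-z$. So only $o(n)$ vertices have load above $1-\eps/2$ or belong to $B_n$. Set to zero the weights of all tiles that contain such a vertex. This changes $|w|$ by $o(n)$ and preserves the above convergences. Finally, add an unlabelled tile $\{v\}$ at each vertex, with the weight $z^n_v\ge\eps/2$ that makes the load equal to $1$. Then $z^n\to z$. Part 2 of Lemma~\ref{le:tile} applies and gives
\begin{equation}\label{eq:Z}
\frac1n\log Z\to\sum_k|\lambda_k|+\sum_i|y_i|-1=\sum_k|\lambda_k|-|\bar\lambda| .
\end{equation}

\emph{Typical tilings.} Draw a tiling as in Lemma~\ref{le:tile}. Let $\M$ be the collection of its unlabelled tiles, and let $V_i$ be the set of vertices labelled $i$. By \eqref{eq:conc}, the convergences \eqref{eq:adm} hold in probability for $k\le K$ and $1\le i\le m$.

Next, apply \eqref{eq:conc} to the function $(v,i)\mapsto(Q\ind_W)_v\wedge L$ and take a union bound over $W\in\mathcal W_n$. Since $Q\ind_W\le d^n$ and $d^n$ is uniformly integrable, we may let $L\to\infty$. With Lemma~\ref{le:net}, we obtain
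\[
\max_{W\subset[n]}\bigl|\ip{\ind_W}{Q(\ind_{V_i}-y^n_i)}_n\bigr|\to0\quad\text{in probability}.
\]
As $Qy_i^n\to Ty_i$, it follows that $Q\ind_{V_i}\to Ty_i$ in probability.

Define a bounded function $\phi$ of the tiles. It equals $\log(h^n_k(x_C)+\eta)-\sum_{v\in C}(d^n_v\wedge\eta^{-1})$ on the sets $C$ of size $k\ge2$, and $\log(w+\eta)$ on the one-point tiles of both kinds. Then $w(C)\le t(C)e^{\phi(C)}$ and $w(v,i)\le e^{\phi(v,i)}$. By \eqref{eq:slow}, as $n\to\infty$ and then $\eta\to0$,
\[
\frac1n\sum w\phi\to F(\lambda)+\sum_k|\lambda_k|-|\bar\lambda|+\sum_i\int y_i\log y_i\,d\mu .
\]
We combine this with \eqref{eq:conc} and \eqref{eq:Z}, letting the tolerances tend to zero slowly. We obtain sets $\mathcal M_n$ of tilings of positive weight, on which \eqref{eq:adm} and $Q\ind_{V_i}\to Ty_i$ hold uniformly for $k\le K$ and $1\le i\le m$, such that
\begin{equation}\label{eq:good}
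\frac1n\log\sum_{\mathcal M_n}\prod_{C\in\M}t(C)\ge-F(\lambda)-\sum_i\int y_i\log y_i\,d\mu+o(1).
\end{equation}

\emph{The graphs.} Given a tiling in $\mathcal M_n$, put a tree on each $C\in\M$ and a graph from $\mathcal A_{\gamma_n}(V_i)$ on each $V_i$, the latter set being defined by $(y_i,r_i)$. If $\gamma_n\to0$ slowly enough, the bound in part 2 of Lemma~\ref{le:conn} holds with $\gamma=\gamma_n$, uniformly over $\mathcal M_n$. Each resulting graph arises from $e^{o(n)}$ tilings. Indeed, its $m$ largest components determine the $V_i$ up to $o(n)$ vertices, and the graph and the $V_i$ determine the tiling. By \eqref{eq:prob}, \eqref{eq:good} and Lemma~\ref{le:conn}, the probability that $\G_n'$ is one of these graphs is at least $\exp(-nI_\kappa(\xi)+o(n))$.

On this event the vertices of $B_n$ are isolated in $\G_n'$, so the heavy edges affect only $o(n)$ vertices. Hence $(\Lambda^n,Y^n)\to(\lambda,\by)$, and all but $m$ components have size $o(n)$. The total number of excess edges on $V_i$ is $nr_i+o(n)$. Therefore $\|\overline R^n-\br\|_{\ell^1}\le2X^n_\gamma/n+o(1)$ for every small fixed $\gamma>0$. By Lemma~\ref{le:excess}, for any $\eta>0$ we can choose $\gamma$ so that $\PP(X^n_\gamma>\eta n)$ is negligible compared with $\exp(-n(I_\kappa(\xi)+1))$. This proves \eqref{eq:lb}.
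\end{proof}

\section{Necessity of the conditions and the type-free results}\label{sec:nec}

\begin{proof}[Proof of necessity in Theorem~\ref{th:main}]
Suppose that $\Xi^n$ obeys the LDP with action functional $I_\kappa$.

\emph{Step 1: the total weight.} The normalised number of edges $N^n/n=1-\alpha^n/n+\sum_i\overline R^n_i$ is a continuous function of $\Xi^n$. So it obeys the same LDP as it does for a sequence of graphs that satisfies (A) and (B). For such a sequence, $n^{-1}\log\EE e^{sN^n}\to|d|(e^s-1)/2$ by part 3 of Lemma~\ref{le:basic}. Thus the action functional is the Poisson one with mean $|d|/2$.

It follows that, for $\G_n$, we have $N^n/n\to|d|/2$ in probability and, by Varadhan's lemma, $n^{-1}\log\EE2^{-N^n}\to-|d|/4$. The variance of $N^n$ does not exceed its mean, so $\ip1{P1}_n\to|d|$. The inequality $\log(1-p/2)\le-p/2-p^2/8$ now gives $\sum p_{uv}^2=o(n)$. In particular, $B_n$, $\G_n'$ and $Q$ can be defined as before, and \eqref{eq:prob} holds.

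\emph{Step 2: condition {\rm(B)}.} Suppose that $\ind_{V_n}\wto y$ and $P[V_n]\to b$ along a subsequence, and let $\rho>1$. The sum of $\rho^{|G|}q(G)$ over all graphs on $V_n$ is $\exp(n\rho b/2+o(n))$. By Chebyshev's inequality, most of it comes from graphs with $n\rho b/2+o(n)$ edges. By \eqref{eq:prob}, $\G_n'$ is such a graph, with no edges outside $V_n$, with probability at least $e^{-nL+o(n)}$, where
\[
L=\frac{\rho b}2\log\rho-\frac{\rho b}2+\frac{|d|}2 .
\]
On this event all components of $\G_n$ other than isolated vertices lie in $V_n\cup B_n$, and $\sum_i\overline R^n_i\ge\rho b/2-2$. The level sets of $I_\kappa$ are compact. So by the large deviation upper bound, the values of $\Xi^n$ on these events have a limit point $\xi=(\lambda,\by,\br)$ with $I_\kappa(\xi)\le L$. It satisfies $\sum_iy_i\le y$ and $\sum_ir_i\ge\rho b/2-2$. By \eqref{eq:low},
\[
I_\kappa(\xi)\ge-1-2|d|+\Bigl(\frac{\rho b}2-2\Bigr)\log\rho-\frac\rho2\ip y{Ty}.
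\]
Hence $\rho(b-\ip y{Ty})\le4\log\rho+O(1)$. Letting $\rho\to\infty$ proves (B).

\emph{Step 3: condition {\rm(A)}.} By Steps 1 and 2 and part 1 of Lemma~\ref{le:basic}, $P1$ is uniformly integrable. Let $A\subset\X$ have $\mu(\partial A)=0$, and let $A_n=\{v:x_v\in A\}$. We claim that
\begin{equation}\label{eq:AA}
P[A_n]\to\ip{\ind_A}{T\ind_A}.
\end{equation}
Condition (B) gives the upper bound, and this suffices if $g_A=0$. Otherwise let $y=1\wedge Ng_A$ and $r=r(y,\rho)$, where $N\ge1$ and $\rho>1$. Let $\xi$ be the point with $y_1=y$, $r_1=r$, $\lambda_1=1-y$ and all other entries zero. By Lemma~\ref{le:HJ} and the inequality $\omega(s)\ge s/2-\log(1+s)$,
\[
I_\kappa(\xi)\le r\log\rho-\frac\rho2\ip y{Ty}+O(\log\rho)\quad\text{as }\rho\to\infty .
\]
Let $\eps>0$. If $\Xi^n$ is close enough to $\xi$, then the largest component $V$ spans at least $rn$ edges. Also $|V\setminus A_n|/n$ is small, so $P[V]\le P[A_n]+\eps$ by uniform integrability. For a given such $V$, Markov's inequality bounds the probability of spanning $rn$ edges by $\rho^{-rn}e^{n\rho P[V]/2}$. There are at most $2^n$ sets $V$. The large deviation lower bound therefore gives
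\[
I_\kappa(\xi)\ge r\log\rho-\frac\rho2\liminf_{n\to\infty}P[A_n]-\log2 .
\]
Letting $\rho\to\infty$, we get $\liminf P[A_n]\ge\ip y{Ty}$. The right-hand side tends to $\ip{\ind_A}{T\ind_A}$ as $N\to\infty$, which proves \eqref{eq:AA}.

By polarisation, $\ip{\ind_{A_n}}{P\ind_{A'_n}}_n\to\ip{\ind_A}{T\ind_{A'}}$ for disjoint continuity sets $A$ and $A'$. Partitioning $\X$ into continuity sets of small diameter yields (A).
\end{proof}

\begin{remark}\label{re:red}
Let $\kappa$ be reducible, with $D$ split into $A$ and $A'$. Take a sequence that satisfies (A) and (B), and disjoint sets $A_n$ and $A_n'$ with $\ind_{A_n}\to\ind_A$ and $\ind_{A_n'}\to\ind_{A'}$. Set $p_{uv}$ to zero unless $u$ and $v$ both lie in $A_n$ or both lie in $A_n'$. By part 1 of Lemma~\ref{le:basic} this changes $\sum p_{uv}$ by $o(n)$, so (A) and (B) persist. Now $\overline U^n_1\le\mu(A)\vee\mu(A')+o(1)$ with probability one. However, $I_\kappa$ is finite at a point with $y_1=1\wedge Ng_\X$, and $|y_1|\to\mu(D)$ as $N\to\infty$. So the large deviation lower bound fails.
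\end{remark}

\begin{proof}[Proof of Theorem~\ref{th:hom}]
Let $\X$ be a single point and $\kappa=c$. Then $Y^n=\overline U^n$, and (A) and (B) amount to \eqref{eq:hom}. Under \eqref{eq:hom}, Theorem~\ref{th:main} and the contraction principle give the LDP for $(\alpha^n/n,\overline U^n,\overline R^n)$, with an action functional that depends only on $c$. This applies in particular to $\G(n,c/n)$, and the LDP remains valid in the weaker topology of Puhalskii (2005). By his Theorem 2.1 and the uniqueness of action functionals, the functional is $I_c^{\alpha,U,R}$.

Conversely, Steps 1 and 2 above use only the LDP for $(\alpha^n/n,Y^n,\overline R^n)$ with the contraction of $I_\kappa$ as the action functional. They yield both parts of \eqref{eq:hom}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:cut}]
By Theorem~\ref{th:main} and the contraction principle, it suffices to find types in $\X=[0,1]$ for which \eqref{eq:suff} holds. Let $\bar\kappa_n$ be obtained by averaging $\kappa$ over the sets $\Delta_u\times\Delta_v$. Averaging does not increase the cut norm, so $\|\bar\kappa_n-\kappa_n\|_\square\to0$ and $\|\bar\kappa_n-\kappa\|_\square\to0$. Being conditional expectations of $\kappa$, the $\bar\kappa_n$ are uniformly integrable. Hence they converge to $\kappa$ weakly in $L^1$. By Jensen's inequality $\int e^{-\bar\kappa_n}\le\int e^{-\kappa}$, so
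\[
\int e^{-\kappa}\bigl(e^{\kappa-\bar\kappa_n}-1+\bar\kappa_n-\kappa\bigr)\le\int e^{-\kappa}(\bar\kappa_n-\kappa)\to0 .
\]
The integrand on the left is non-negative and vanishes only where $\bar\kappa_n=\kappa$. It follows that $\bar\kappa_n\to\kappa$ in measure, and hence in $L^1$.

Take continuous kernels $\kappa^j$ with $\|\kappa^j-\kappa\|_{L^1}\le4^{-j}$, and draw the $x_v$ independently and uniformly from the $\Delta_v$. Then $\mu_n^{[n]}\to\mu$ in probability, and
\[
\EE\,\frac1{n^2}\sum_{u\ne v}|\kappa-\bar\kappa_n|(x_u,x_v)\to0,\qquad
\EE\sum_{j\ge1}\frac{2^j}{n^2}\sum_{u\ne v}|\kappa^j-\kappa|(x_u,x_v)\le1 .
\]
So the types can be fixed in such a way that $\mu_n^{[n]}\to\mu$, the first sum tends to $0$, and the second is at most $3$. The diagonal terms of $\bar\kappa_n$ and $\kappa^j$ are negligible, by uniform integrability and boundedness respectively. Since $\|\bar\kappa_n-\kappa_n\|_\square\to0$, the upper limit in \eqref{eq:suff} is at most $3\cdot2^{-j}$.
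\end{proof}

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Ajtai, M., Koml\'os, J. and Szemer\'edi, E. (1982). Largest random component of a $k$-cube. \emph{Combinatorica} \textbf{2}, 1--7.

Andreis, L., K\"onig, W., Langhammer, H. and Patterson, R.~I.~A. (2023). A large-deviations principle for all the components in a sparse inhomogeneous random graph. \emph{Probab. Theory Related Fields} \textbf{186}, 521--620.

Andreis, L., K\"onig, W. and Patterson, R.~I.~A. (2021). A large-deviations principle for all the cluster sizes of a sparse Erd\H{o}s--R\'enyi graph. \emph{Random Structures Algorithms} \textbf{59}, 522--553.

Biskup, M., Chayes, L. and Smith, S.~A. (2007). Large-deviations/thermodynamic approach to percolation on the complete graph. \emph{Random Structures Algorithms} \textbf{31}, 354--370.

Bollob\'as, B., Borgs, C., Chayes, J. and Riordan, O. (2010). Percolation on dense graph sequences. \emph{Ann. Probab.} \textbf{38}, 150--183.

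Bollob\'as, B., Janson, S. and Riordan, O. (2007). The phase transition in inhomogeneous random graphs. \emph{Random Structures Algorithms} \textbf{31}, 3--122.

Bollob\'as, B., Janson, S. and Riordan, O. (2010). The cut metric, random graphs, and branching processes. \emph{J. Stat. Phys.} \textbf{140}, 289--335. arXiv:0901.2091.

Bordenave, C. and Caputo, P. (2015). Large deviations of empirical neighborhood distribution in sparse random graphs. \emph{Probab. Theory Related Fields} \textbf{163}, 149--222.

Chayes, L. and Smith, S.~A. (2012). Large deviation analysis for layered percolation problems on the complete graph. \emph{Random Structures Algorithms}, doi:10.1002/rsa.20387.

Cuckler, B. and Kahn, J. (2009). Hamiltonian cycles in Dirac graphs. \emph{Combinatorica} \textbf{29}, 299--326.

Dembo, A. and Zeitouni, O. (1998). \emph{Large Deviations Techniques and Applications}, 2nd ed. Springer.

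Kwan, M., Safavi, R. and Wang, Y. (2024). Counting perfect matchings in Dirac hypergraphs. arXiv:2408.09589.

Lanford, O.~E. (1975). Time evolution of large classical systems. \emph{Lecture Notes in Physics} \textbf{38}, 1--111. Springer.

Luria, Z. (2017). New bounds on the number of $n$-queens configurations. arXiv:1705.05225.

O'Connell, N. (1998). Some large deviation results for sparse random graphs. \emph{Probab. Theory Related Fields} \textbf{110}, 277--285.

Puhalskii, A.~A. (2005). Stochastic processes in random graphs. \emph{Ann. Probab.} \textbf{33}, 337--412. arXiv:math/0402183.

\endgroup
\end{document}
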